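\documentclass[11pt]{amsart}
\usepackage[centering,margin=2.5cm,a4paper]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\title[Reconstruction from generic X-rays]{Reconstruction from generic X-rays in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix integers $k\ge 1$ and $d>\lambda\ge 1$. The \emph{X-ray} of a finite set $X\subset\R^d$ parallel to a $(d-\lambda)$-dimensional subspace $L$ counts the points of $X$ on each translate of $L$. Let $F(k,d,\lambda)$ be the largest $n$ for which some $k$ subspaces distinguish, by their X-rays, all sets of at most $n$ points. Matou\v sek, P\v r\'iv\v etiv\'y and \v Skovro\v n proved that $2^{\Omega(k/\log k)}\le F(k,2,1)\le O(1.818^k)$ and left open whether the growth is exponential.
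\smallskip

We show that it is: $F(k,2,1)\ge \frac12\big(\frac{1+\sqrt2}{2}\big)^k-1$. This follows from a stability theorem, which says that an arbitrarily small perturbation of the subspaces destroys all small ambiguous configurations. The theorem holds in every dimension and codimension, and shows that the least number of X-rays needed to reconstruct $n\ge2$ points is $\Theta\big(\frac d\lambda\log n\big)$, with absolute constants.
\smallskip

As an application, $O(d\log n)$ generic one-dimensional projections determine every measure with $n$ atoms in $\R^d$ among all finite Borel measures. This order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k,d,\lambda$ are positive integers with $d>\lambda$. Given a linear subspace $L\subset\R^d$ of dimension $d-\lambda$, the \emph{X-ray} of a finite set $X\subset\R^d$ parallel to $L$ is the function that assigns to each translate of $L$ the number of points of $X$ on it. Subspaces $L_1,\dots,L_k$ \emph{reconstruct $n$ points} if no two distinct sets of at most $n$ points have the same $k$ X-rays.
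\smallskip

Denote by $F(k,d,\lambda)$ the largest integer $n\ge0$ such that some $k$ subspaces of dimension $d-\lambda$ in $\R^d$ reconstruct $n$ points.
\smallskip

The planar function was studied by Matou\v sek, P\v r\'iv\v etiv\'y and \v Skovro\v n \cite{MPS}, who showed that
\begin{equation}\label{eq:mps}
2^{\Omega(k/\log k)}\le F(k,2,1)\le O\big(6^{k/3}\big).
\end{equation}
They obtained the lower bound by reducing the problem, through linear algebra, to an extremal question on graphs. Their work left open whether $F(k,2,1)$ is exponential in $k$, and we know of no later improvement of the lower bound. The choice of the directions is essential here. Any $n+1$ distinct directions reconstruct $n$ points in the plane, by a classical result that appears in R\'enyi's paper \cite{R} (see Heppes \cite{H} for higher dimensions). On the other hand, the two sets of alternate vertices of a regular $2n$-gon have equal X-rays in $n$ directions.
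\smallskip

It is often convenient to invert the function, and so we let
\smallskip

\noindent $K(n,d,\lambda)\overset{\mathrm{def}}{=}$ the least $k$ such that some $k$ subspaces of dimension $d-\lambda$ in $\R^d$ reconstruct $n$ points.
\medskip

The value $\lambda=1$ has received attention for another reason. In this case an X-ray is the sorted list of the values of a linear functional on $X$, and such lists are used as permutation-invariant encodings of point clouds \cite{BHS}. Dym, Wellershoff, Tsoukanis, Freeman and Balan \cite{DWTFB} showed that $n(d-1)+1$ functionals give an injective encoding and that $\Omega(d\log n)$ are necessary.
\medskip

The aim of this paper is to close both gaps up to constant factors in the number of X-rays. Put
\begin{equation}\label{eq:beta}
r=\left\lfloor\frac{d-1}{\lambda}\right\rfloor=\left\lceil\frac d\lambda\right\rceil-1
\qquad\text{and}\qquad
\beta_r=\max_{0\le u\le1}\frac{1+u^r}{1+u^{r+1}}.
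\end{equation}
We have $\beta_1=\frac{1+\sqrt2}{2}$ and $\beta_r\ge 2^{2/(5(r+1))}$ (see Section~\ref{sec:bounds}). We shall prove that
\begin{equation}\label{eq:main}
\tfrac12\,\beta_r^{\,k}-1\le F(k,d,\lambda)<2^{\lceil k/r\rceil-1}.
\end{equation}
In particular, $F(k,2,1)=2^{\Theta(k)}$.
\medskip

The statement of our stability theorem is modelled on one for a different problem. Chappelon, Mart\'inez-Sandoval, L.~Montejano, L.P.~Montejano and Ram\'irez Alfons\'in \cite{CMMMR} studied $(d-\lambda)$-planes that meet the convex hulls of all $k$-subsets of a point set. For $\lambda=2,3$ and a critical number of points in general position, they showed that such a plane is either spanned by points of the set or meets all the segments of a matching. They classified the planes of the second kind by the \emph{type} of the matching, and removed the finitely many types by moving one endpoint while the other segments hold the plane in place \cite[Theorems 2.1 and 2.5]{CMMMR}.

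A failure of reconstruction is also witnessed by matched pairs lying on $(d-\lambda)$-planes, and we likewise remove the types by a small perturbation. One difference is that nothing holds the points in place, so that they may follow the perturbation. We show that only an exponentially large set can follow $k$ independent perturbations.
\smallskip

For this we study the velocities of the points. They form a structure resembling a linear two-query locally decodable code, for which exponential lower bounds are known \cite{GKST,DS}. In our setting each symbol is a curve rather than a scalar, and we argue instead with polynomials that vanish to high order, in the spirit of \cite{GK,DKSS}. Two standard devices, the tensor power trick and specialization along a valuation, complete the proof.
\medskip

Section~\ref{sec:stab} contains the stability theorem (Theorem~\ref{th:stab}). It rests on an inequality satisfied by every finite set with respect to generic subspaces (Theorem~\ref{th:kraft}), which we first establish for functionals on the moment curve.
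\medskip

In Section~\ref{sec:bounds} we deduce \eqref{eq:main} (Theorem~\ref{th:bounds}) and determine the order of $K(n,d,\lambda)$ (Corollary~\ref{cor:K}).
\medskip

Section~\ref{sec:meas} treats multisets and measures (Corollary~\ref{cor:sort} and Theorem~\ref{th:meas}), and bounds the number of coincidences in generic projections of a finite set (Theorem~\ref{th:coin}).

\section{Stability}\label{sec:stab}

We write $[k]=\{1,\dots,k\}$ and describe the subspaces as kernels $L_i=\ker M_i$ of $\lambda\times d$ matrices. A tuple $M=(M_1,\dots,M_k)$ of real or complex matrices is \emph{generic} if its $k\lambda d$ entries are algebraically independent over $\Q$. Almost every real tuple is generic.

Two distinct points $p,q$ are \emph{$i$-partners} if $M_ip=M_iq$. For a finite set $A$ and $p\in A$, let
$$
I_A(p)=\{i\in[k] : p \text{ has an $i$-partner in } A\}
\qquad\text{and}\qquad
\kappa_A(p)=|I_A(p)|.
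$$
A nonempty finite set $A$ is a \emph{ghost} if $\kappa_A(p)=k$ for all $p\in A$. This section is devoted to the following statement, in which $r$ and $\beta_r$ are given by \eqref{eq:beta}.

\begin{theorem}\label{th:stab}
There is a nonzero polynomial $G$ with rational coefficients in $k\lambda d$ variables such that, for every real tuple $M$ with $G(M)\ne0$, all the matrices $M_i$ have rank $\lambda$ and every ghost in $\R^d$ has at least $\beta_r^{\,k}$ points. In particular, for every real tuple $M$ and every $\epsilon>0$, there is a rational tuple $M'$ with these two properties whose entries differ from those of $M$ by less than $\epsilon$.
\end{theorem}

The proof begins with three lemmas on a model case. In them, $t_1,\dots,t_k\in\C$ are algebraically independent over $\Q$, the points are polynomials in $\C[x]$ of degree at most $r$, and two distinct polynomials $f,g$ are $i$-partners if $f(t_i)=g(t_i)$. In other words, the matrices are the rows $(1,t_i,\dots,t_i^r)$ on the moment curve.
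\smallskip

Extend $t_1,\dots,t_k$ to a transcendence basis of $\C$ over $\Q$. In characteristic zero, derivations extend to algebraic extensions \cite[Chapter VIII, \S5]{L}. Hence there are derivations $\delta_1,\dots,\delta_k$ of the field $\C$ with $\delta_it_i=1$ and $\delta_jt_i=0$ for $j\neq i$. Acting on coefficients, they become derivations of $\C[x]$ with $\delta_jx=0$, and they do not increase degrees. To a polynomial $f$ we associate the curve
$$
z_f=(\delta_1f,\dots,\delta_kf)\in\C[x]^k.
$$
One may think of $\delta_jf$ as the velocity of $f$ when $t_j$ moves and the other parameters stay fixed.

A polynomial $Q\in\C[y_1,\dots,y_k]$ is \emph{multilinear} if it has degree at most one in each variable. We write $\partial_i=\partial/\partial y_i$ and $\partial_S=\prod_{i\in S}\partial_i$ for $S\subset[k]$.

\begin{lemma}\label{lem:vel}
Let $f$ and $g$ be $i$-partners, and let $Q$ be a multilinear polynomial such that $Q(z_f)=Q(z_g)=0$ in $\C[x]$. Then the polynomial $(\partial_iQ)(z_f)\in\C[x]$ vanishes at $t_i$.
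\end{lemma}

\begin{proof}
Write $f-g=(x-t_i)^{\mu}h$ with $\mu\ge1$ and $h(t_i)\ne0$. Then $\delta_j(f-g)=(x-t_i)^{\mu-1}w_j$, where
$$
w_i=(x-t_i)\,\delta_ih-\mu h
\qquad\text{and}\qquad
w_j=(x-t_i)\,\delta_jh\quad\text{for } j\ne i.
$$
Thus $w_i(t_i)\neq0$, while $w_j(t_i)=0$ for $j\ne i$.

Put $v_j=(\delta_1f,\dots,\delta_jf,\delta_{j+1}g,\dots,\delta_kg)$, so that $v_0=z_g$ and $v_k=z_f$. As $Q$ is multilinear,
$$
0=Q(z_f)-Q(z_g)=\sum_{j=1}^k\big(Q(v_j)-Q(v_{j-1})\big)=(x-t_i)^{\mu-1}\sum_{j=1}^k w_j\cdot(\partial_jQ)(v_j).
$$
The last sum is therefore the zero polynomial. Evaluating it at $t_i$ gives $(\partial_iQ)(v_i(t_i))=0$. Finally, $\delta_j(f-g)$ vanishes at $t_i$ for every $j\ne i$, and so $v_i(t_i)=z_f(t_i)$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:count}
Every nonempty finite set $A$ of polynomials of degree at most $r$ satisfies
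$$
\sum_{f\in A}\beta_r^{-\kappa_A(f)}\ge\frac1{(k+1)(rk+1)}.
$$
\end{lemma}

\begin{proof}
Fix $m\in\{0,\dots,k\}$. Call a pair $(f,S)$, with $f\in A$ and $S\subset[k]$, \emph{deficient} if
$$
|S\cap I_A(f)|\le r(m-|S|).
$$
Note that this forces $|S|\le m$. Let $N_m$ be the number of deficient pairs. We claim that
\begin{equation}\label{eq:claim}
\binom km\le(rk+1)N_m.
\end{equation}

Consider the homogeneous multilinear polynomials of degree $m$,
$$
P=\sum_{T\subset[k],\ |T|=m}c_T\prod_{i\in T}y_i .
$$
They form a vector space of dimension $\binom km$. For $|S|\le m$, the polynomial $(\partial_SP)(z_f)\in\C[x]$ has degree at most $r(m-|S|)\le rk$, and its coefficients depend linearly on $P$. So, if \eqref{eq:claim} fails, there is $P\ne0$ such that $(\partial_SP)(z_f)=0$ for all deficient pairs $(f,S)$.

We show by induction on $|S|$ that $(\partial_SP)(z_f)=0$ for all $f\in A$ and all $S$ with $|S|\le m$. This holds for deficient pairs, which include all pairs with $S=\emptyset$. Suppose that $(f,S)$ is not deficient. Take $i\in S\cap I_A(f)$ and an $i$-partner $g\in A$ of $f$. By the induction hypothesis, $Q=\partial_{S\setminus\{i\}}P$ satisfies $Q(z_f)=Q(z_g)=0$. By Lemma~\ref{lem:vel}, $(\partial_SP)(z_f)$ vanishes at $t_i$. This polynomial thus has at least $|S\cap I_A(f)|>r(m-|S|)$ distinct roots, and hence it is zero.

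For $|S|=m$ we have $\partial_SP=c_S$. It follows that $P=0$, a contradiction. This proves \eqref{eq:claim}.
\smallskip

It remains to estimate $N_m$. Let $u\in(0,1)$ attain the maximum in \eqref{eq:beta}. For a deficient pair we have $u^{|S\cap I_A(f)|-r(m-|S|)}\ge1$. Therefore
\begin{align*}
u^{rm}N_m&\le\sum_{f\in A}\ \sum_{S\subset[k]}u^{|S\cap I_A(f)|+r|S|}
=\sum_{f\in A}(1+u^{r+1})^{\kappa_A(f)}(1+u^r)^{k-\kappa_A(f)}\\
&=(1+u^r)^k\sum_{f\in A}\beta_r^{-\kappa_A(f)}.
\end{align*}
Multiplying \eqref{eq:claim} by $u^{rm}$ and summing over $m=0,\dots,k$, we obtain
$$
(1+u^r)^k\le(k+1)(rk+1)(1+u^r)^k\sum_{f\in A}\beta_r^{-\kappa_A(f)},
$$
as required.
\end{proof}

The factor $(k+1)(rk+1)$ would be harmful when $d$ is large compared with $n$. It can be removed by taking powers.

\begin{lemma}\label{lem:tensor}
Every nonempty finite set $A$ of polynomials of degree at most $r$ satisfies
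$$
\sum_{f\in A}\beta_r^{-\kappa_A(f)}\ge1.
$$
\end{lemma}

\begin{proof}
Let $N\ge1$. Any two algebraically independent $k$-tuples of complex numbers are related by a field automorphism of $\C$. So there are automorphisms $\sigma_1,\dots,\sigma_N$ such that the $Nk$ numbers $\sigma_a(t_i)$ are algebraically independent. We let them act on coefficients, and consider the set
$$
B=\{\sigma_1(f_1)+\dots+\sigma_N(f_N): f_1,\dots,f_N\in A\}
$$
with respect to these $Nk$ parameters.

Let $f=\sigma_1(f_1)+\dots+\sigma_N(f_N)$, and let $g\in A$ be an $i$-partner of $f_a$. Replacing $f_a$ by $g$ changes $f$ by $\sigma_a(g-f_a)$, which is a nonzero polynomial vanishing at $\sigma_a(t_i)$. Hence $\kappa_B(f)\ge\kappa_A(f_1)+\dots+\kappa_A(f_N)$. Every element of $B$ has at least one such representation, so Lemma~\ref{lem:count} applied to $B$ gives
$$
\Big(\sum_{f\in A}\beta_r^{-\kappa_A(f)}\Big)^N\ge\sum_{f\in B}\beta_r^{-\kappa_B(f)}\ge\frac1{(Nk+1)(rNk+1)}.
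$$
Take $N$-th roots and let $N\to\infty$.
\end{proof}

We now pass from the moment curve to generic subspaces of any codimension.

\begin{theorem}\label{th:kraft}
Let $M$ be a generic tuple of $\lambda\times d$ matrices. Then every nonempty finite set $A\subset\C^d$ satisfies
\begin{equation}\label{eq:kraft}
\sum_{p\in A}\beta_r^{-\kappa_A(p)}\ge1.
\end{equation}
In particular, every ghost has at least $\beta_r^{\,k}$ points.
\end{theorem}

\begin{proof}
We first prove \eqref{eq:kraft} for one special tuple $\overline M$, and then degenerate $M$ to $\overline M$. The function $\kappa$ taken with respect to $\overline M$ is denoted by $\overline\kappa$.
\smallskip

{\em Step 1.} Since $\lambda(r+1)\ge d$, there is an injective linear map $E$ from $\C^d$ to the space of $\lambda$-tuples of polynomials of degree at most $r$. Let $\overline M_i$ be the matrix of the linear map $p\mapsto E(p)(t_i)\in\C^\lambda$.

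Let $B\subset\C^d$ be nonempty and finite. By avoiding finitely many proper subspaces of $\C^\lambda$, we can choose $c\in\C^\lambda$ such that the polynomials $f_p=\sum_{a=1}^\lambda c_aE(p)_a$, for $p\in B$, are distinct. Let $B'$ be the set of these polynomials. If $p$ and $q$ are $i$-partners for $\overline M$, then $f_p$ and $f_q$ are $i$-partners. So $\overline\kappa_B(p)\le\kappa_{B'}(f_p)$, and Lemma~\ref{lem:tensor} yields
\begin{equation}\label{eq:special}
\sum_{p\in B}\beta_r^{-\overline\kappa_B(p)}\ge1.
\end{equation}

{\em Step 2.} As $M$ is generic, its entries generate a polynomial ring over $\Q$. Hence there is a homomorphism $\varphi$ from this ring to $\C$ that sends each entry of $M$ to the corresponding entry of $\overline M$.

A homomorphism from a subring of a field to an algebraically closed field always extends to a valuation ring of the first field \cite[Theorem 5.21]{AM}. Thus $\varphi$ extends to a homomorphism $\varphi\colon\mathcal O\to\C$, where $\mathcal O\subset\C$ is a subring that contains $a$ or $1/a$ for each $a\ne0$. Applying $\varphi$ coordinatewise, we have
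\begin{equation}\label{eq:commute}
\varphi(M_ip)=\overline M_i\,\varphi(p)\qquad\text{for all } p\in\mathcal O^d.
\end{equation}

We prove \eqref{eq:kraft} by induction on $|A|$. If $|A|=1$, the sum equals $1$. Let $|A|\ge2$. Translations and multiplications by nonzero scalars do not affect partners, so we may assume that $0\in A$. Divisibility with respect to $\mathcal O$ is a total preorder, so one of the nonzero coordinates of the points of $A$ divides all the others. After dividing by it, we have $A\subset\mathcal O^d$, and some point of $A$ has a coordinate equal to $1$.

It follows that $B=\varphi(A)$ has at least two points. Each class $A_b=\{p\in A:\varphi(p)=b\}$, with $b\in B$, is then smaller than $A$.

Let $p\in A_b$ and let $q\in A$ be an $i$-partner of $p$. Either $q\in A_b$ or, by \eqref{eq:commute}, $\varphi(q)$ is an $i$-partner of $b$ for $\overline M$. Consequently,
$$
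\kappa_A(p)\le\kappa_{A_b}(p)+\overline\kappa_B(b).
$$
The induction hypothesis and \eqref{eq:special} now give
$$
\sum_{p\in A}\beta_r^{-\kappa_A(p)}\ge\sum_{b\in B}\beta_r^{-\overline\kappa_B(b)}\sum_{p\in A_b}\beta_r^{-\kappa_{A_b}(p)}\ge\sum_{b\in B}\beta_r^{-\overline\kappa_B(b)}\ge1.
$$

For a ghost, the left side of \eqref{eq:kraft} is $|A|\,\beta_r^{-k}$, which proves the last assertion.
\end{proof}

It only remains to remove the types of small ghosts simultaneously.

\begin{proof}[Proof of Theorem~\ref{th:stab}]
A \emph{type} of size $s$ is a map $\tau\colon[s]\times[k]\to[s]$ with $\tau(a,i)\ne a$ for all $a$ and $i$. A real tuple $M$ \emph{admits} $\tau$ if there are distinct points $p_1,\dots,p_s\in\R^d$ such that $M_ip_a=M_ip_{\tau(a,i)}$ for all $a$ and $i$. Thus $M$ has a ghost with $s$ points if and only if it admits a type of size $s$. Let $\Omega$ be the finite set of types of size less than $\beta_r^{\,k}$.

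By Tarski--Seidenberg quantifier elimination \cite[Chapter 2]{BPR}, whether $M$ admits a given type depends only on the signs at $M$ of finitely many nonzero polynomials with rational coefficients. Let $G$ be the product of these polynomials over all $\tau\in\Omega$, multiplied by one $\lambda\times\lambda$ minor of each $M_i$.

Suppose that $G(M)\ne0$. Then each $M_i$ has rank $\lambda$. Moreover, all the above signs are constant in a neighbourhood of $M$, and this neighbourhood contains a generic tuple. By Theorem~\ref{th:kraft}, the generic tuple admits no type in $\Omega$. Hence neither does $M$.

The last assertion holds because the set where $G\ne0$ is open and dense.
\end{proof}

\section{Bounds for $F(k,d,\lambda)$}\label{sec:bounds}

We first evaluate the constant $\beta_r$. For $r=1$, the maximum in \eqref{eq:beta} is attained at $u=\sqrt2-1$ and equals $\frac{1+\sqrt2}2$. For general $r$, take $u=4^{-1/(r+1)}$. The function $\psi(y)=\log_2(1+u^y)$ is convex, and so
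\begin{equation}\label{eq:betabound}
\log_2\beta_r\ge\psi(r)-\psi(r+1)\ge-\psi'(r+1)=\frac{u^{r+1}}{1+u^{r+1}}\log_2\frac1u=\frac2{5(r+1)}.
\end{equation}

Ghosts are related to X-rays by the following observation.

\begin{lemma}\label{lem:ghost}
Let $\omega\colon\R^d\to\R$ be a nonzero function with finite support whose sum over every translate of every $L_i$ is zero. Then the support of $\omega$ is a ghost.
\end{lemma}

\begin{proof}
If $\omega(p)\ne0$, then $\omega$ must be nonzero at some other point of $p+L_i$.
\end{proof}

In the next theorem the upper bound is the usual cube construction, as in \cite{MPS,DWTFB}. We include it for completeness.

\begin{theorem}\label{th:bounds}
For all $k\ge1$ and $d>\lambda\ge1$,
$$
\tfrac12\,\beta_r^{\,k}-1\le F(k,d,\lambda)<2^{\lceil k/r\rceil-1}.
$$
More precisely, if $2n<\beta_r^{\,k}$, then the kernels of any real tuple $M$ with $G(M)\neq 0$ reconstruct $n$ points.
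\end{theorem}

\begin{proof}
Let $G(M)\ne0$, and let $X\ne Y$ be sets of at most $n$ points with the same X-rays. By Lemma~\ref{lem:ghost}, applied to the difference of their indicator functions, the symmetric difference of $X$ and $Y$ is a ghost. Theorem~\ref{th:stab} then gives $2n\ge\beta_r^{\,k}$. This proves the second assertion, and the lower bound follows by taking $n=\lceil\beta_r^{\,k}/2\rceil-1$.
\smallskip

For the upper bound, split any $k$ given subspaces into $g=\lceil k/r\rceil$ groups of at most $r$ subspaces. Since $r\lambda<d$, the subspaces of the $j$-th group contain a common vector $v_j$ of length $3^j$. The $2^g$ sums $\sum_{j\in J}v_j$, with $J\subset[g]$, are distinct. Let $X$ consist of the sums with $|J|$ even, and let $Y$ consist of those with $|J|$ odd. Adding $j$ to $J$, or removing it, defines a bijection from $X$ to $Y$ that moves each point by $\pm v_j$. Hence $X$ and $Y$ have the same X-ray parallel to each subspace of the $j$-th group, for every $j$. Both sets have $2^{g-1}$ points.
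\end{proof}

In the plane, Theorem~\ref{th:bounds} and the upper bound in \eqref{eq:mps} give
$$
\frac12\left(\frac{1+\sqrt2}2\right)^k-1\le F(k,2,1)\le O\big(6^{k/3}\big).
$$
The function is therefore exponential. By Theorem~\ref{th:stab}, the lower bound is attained by an open dense set of directions, and in particular by suitable lattice directions. We do not determine the base of the exponential, for which the two bounds are $1.207\ldots$ and $1.817\ldots$.

\begin{corollary}\label{cor:K}
For all $n\ge1$ and $d>\lambda\ge1$,
$$
r\big(\lfloor\log_2n\rfloor+1\big)<K(n,d,\lambda)\le\tfrac52(r+1)\log_2(2n)+1.
$$
Thus $K(n,d,\lambda)=\Theta\big(\frac d\lambda\log n\big)$ for $n\ge2$, with absolute implied constants.
\end{corollary}

\begin{proof}
If $k\le r(\lfloor\log_2n\rfloor+1)$, then $2^{\lceil k/r\rceil-1}\le n$, and so $F(k,d,\lambda)<n$. If $k>\frac52(r+1)\log_2(2n)$, then $\beta_r^{\,k}>2n$ by \eqref{eq:betabound}, and so $F(k,d,\lambda)\ge n$. Finally, $r<d/\lambda\le r+1\le 2r$.
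\end{proof}

\section{Results for measures}\label{sec:meas}

Lemma~\ref{lem:ghost} allows arbitrary real weights, so the results above are not limited to sets.

\subsection{Sorted projections}

For $\lambda=1$ we have $r+1=d$, and we obtain the following.

\begin{corollary}\label{cor:sort}
Let $d\ge2$ and $k>\frac52\,d\log_2(2n)$. For all $(\theta_1,\dots,\theta_k)\in(\R^d)^k$ outside a proper algebraic subset, every multiset $\{p_1,\dots,p_n\}$ in $\R^d$ is determined by the $k$ lists obtained by sorting
$$
\langle\theta_i,p_1\rangle,\dots,\langle\theta_i,p_n\rangle,\qquad i=1,\dots,k.
$$
No choice of $k\le(d-1)(\lfloor\log_2n\rfloor+1)$ vectors has this property.
\end{corollary}

\begin{proof}
Let the rows $\theta_i$ form a tuple at which $G$ does not vanish. If two different multisets give the same lists, Lemma~\ref{lem:ghost} applies to the difference of their multiplicity functions. It gives a ghost with at most $2n<\beta_{d-1}^{\,k}$ points, which contradicts Theorem~\ref{th:stab}.

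For the second assertion, take the two sets from the proof of Theorem~\ref{th:bounds}, and add the same points to both until they have $n$ points.
\end{proof}

\subsection{Uniqueness among all measures}

So far, a configuration has been compared only with others of bounded size. A measure with the same projections could, however, have many more atoms, or not be discrete at all. To exclude this we count coincidences. For a finite set $A$, put
$$
R(A)=\sum_{i=1}^k\big(|A|-|M_iA|\big).
$$

\begin{theorem}\label{th:coin}
If $M$ is generic, then every nonempty finite set $A\subset\R^d$ satisfies
$$
R(A)\le\frac{|A|\log_2|A|}{\log_2\beta_r}\le\tfrac52(r+1)\,|A|\log_2|A|.
$$
\end{theorem}

\begin{proof}
By \eqref{eq:kraft}, some $p\in A$ satisfies $\beta_r^{\kappa_A(p)}\le|A|$. Deleting $p$ lowers $|A|-|M_iA|$ by one if $i\in I_A(p)$, and leaves it unchanged otherwise. Hence
$$
R(A)-R(A\setminus\{p\})=\kappa_A(p)\le\frac{\log_2|A|}{\log_2\beta_r}.
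$$
The first inequality follows by induction on $|A|$, and the second is \eqref{eq:betabound}.
\end{proof}

The bound does not depend on $k$. It is sharp up to a constant factor: for $k=rg$, the set $A=X\cup Y$ from the proof of Theorem~\ref{th:bounds} has $R(A)\ge\frac r2|A|\log_2|A|$.

\begin{theorem}\label{th:meas}
Let $M$ be a generic real tuple, let $n\ge1$, and suppose that $k>5\lceil d/\lambda\rceil\log_2(2n)$. Let $\mu$ be a finite nonnegative measure on $\R^d$ supported on at most $n$ points. If a finite nonnegative Borel measure $\nu$ has the same image as $\mu$ under each of $M_1,\dots,M_k$, then $\nu=\mu$.
\end{theorem}

\begin{proof}
Let $X$ be the support of $\mu$. Since $\nu$ is nonnegative, it is concentrated on the set
$$
Z=\bigcap_{i=1}^k(X+L_i),
$$
which contains $X$.

Suppose that $Z\setminus X$ contains a set $Y$ of $n$ points, and put $A=X\cup Y$. Then $M_iA=M_iX$ for every $i$, and so $R(A)\ge kn$. As $|A|\le2n$, Theorem~\ref{th:coin} gives $kn\le5(r+1)\,n\log_2(2n)$. This contradicts the assumption on $k$, because $r+1=\lceil d/\lambda\rceil$.

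Therefore $|Z|<2n$, and $2n<\beta_r^{\,k}$ by \eqref{eq:betabound}. If $\mu\ne\nu$, then by Lemma~\ref{lem:ghost} the support of $\mu-\nu$ is a ghost contained in $Z$. This is impossible by Theorem~\ref{th:kraft}.
\end{proof}

By the lower bound in Corollary~\ref{cor:K}, the number of projections in Theorem~\ref{th:meas} is optimal up to an absolute constant factor.

\end{document}
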